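# Target-space anomalies and Wess–Zumino terms in heterotic Narain orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local gauge, gravitational and target-space anomalies of all $D=4$, $N=1$ heterotic Narain orbifolds, on the whole untwisted moduli space. The point group may be non-abelian or asymmetric, and fixed planes, Wilson lines and anomalous $U(1)$'s are allowed. The anomaly polynomial takes the form $I_6=X_4\wedge X_2+dC_5$, where $X_2$ and $C_5$ are explicit duality-invariant modular integrals. Besides threshold corrections, $C_5$ contains a Wess–Zumino term from the $N=4$ sector. This term is needed even in the $\mathbb Z_3$ and $\mathbb Z_7$ models, where the Green–Schwarz mechanism was thought to suffice, and it explains a reported disagreement between string theory and supergravity. For $\mathbb Z_3$ we show that neither a modified Bianchi identity nor a smooth counterterm can replace it.

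## 1. Introduction

Target-space duality rotates the massless fermions of a heterotic orbifold through composite connections, and is therefore anomalous in field theory. The anomalies linear in these connections are well understood [1–5]. They are cancelled by a universal Green–Schwarz (GS) term and by threshold corrections from fixed planes.

The complete anomaly polynomial was studied by Scrucca and Serone [6], using the elliptic genus method of [7]. For the $\mathbb Z_3$ and $\mathbb Z_7$ models with standard embedding and the three diagonal Kähler moduli, they obtained a factorized result $X_4\wedge X_2$. They left fixed planes open. They also observed that their cubic terms disagree with the supergravity counting of [4], which does not factorize. Gaillard and Leedom [8] later constructed Pauli–Villars regulators that reproduce the factorized answer, and treated a $\mathbb Z_3$ model with Wilson lines.

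There are related results in other settings. In $D=8$, composite anomalies are cancelled by automorphic counterterms [9]. Assuming the Segal–Stolz–Teichner conjecture, the anomaly class of any family of heterotic vacua vanishes [10]. That statement does not determine the polynomial of the massless fields or the couplings that cancel it.

In this paper we treat every modular-invariant $N=1$ Narain orbifold. Let $V_L$ and $V_R$ be the bundles of left- and right-moving currents over its untwisted moduli space, and $T$ the tangent bundle of space-time. Away from the loci where additional states become massless, we prove that

$$
I_6=X_4\wedge X_2+dC_5,\qquad X_4=p_1(T)+p_1(V_L)-F^2, \tag{1.1}
$$

with $X_2$ and $C_5$ given by (3.11). A regulated version holds on these loci as well. Three consequences follow.

- The massless spectra of any orbifold and of its $N=2$ and $N=4$ sub-orbifolds obey a sum rule, eq. (4.3), for the entire anomaly polynomial.
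- The factorized result of [6] is incomplete. The $\mathbb Z_N$ models with $N=3,7$ and standard embedding have an additional anomaly $(252/N)\,c_3(V_R)$.
- In the $\mathbb Z_3$ orbifold, this anomaly cannot be removed by any smooth counterterm, even if only the discrete duality group is imposed.

The new ingredient is the contribution of the internal fermion zero modes to the elliptic genus. It turns out to be the theta form of Kudla and Millson [11], whose relation to the Mathai–Quillen form [12] was found in [13]. Holomorphic anomaly equations of the type we use appear in [11, 14]. We derive the properties that we need.

Section 2 gives the general argument, and section 3 applies it to Narain orbifolds. Section 4 contains the low-energy interpretation and three checks against known spectra. Section 5 discusses the geometry of the cubic anomaly, and section 6 concludes. Technical steps are collected in three appendices.

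## 2. Anomalies and modular integrals

Let $A(\tau)$ be a closed even form and $K(\tau)$ an odd form, both depending on the torus modulus $\tau=\tau_1+i\tau_2$. Subscripts denote form degree. For a closed four-form $X_4$, define

$$
\bar A=e^{X_4/8\pi\tau_2}A,\qquad \bar K=e^{X_4/8\pi\tau_2}K .
$$

Suppose that:

**(a)** $\bar A_6$ has modular weight two, while $\bar A_2=A_2$ and $\bar K_5$ have weight zero;

**(b)** $-2i\tau_2^2\,\partial_{\bar\tau}A=dK$.

The case $K=0$ is the one considered in [6, 7]. In general, (b) gives

$$
-2i\tau_2^2\,\partial_{\bar\tau}\bar A_6=-\frac1{8\pi}X_4\wedge A_2+d\bar K_5 . \tag{2.1}
$$

Let $\mathcal F_t$ be the fundamental domain cut off at $\tau_2=t\ge1$, and let $d\mu=d\tau_1d\tau_2/\tau_2^2$. For any $f$ of weight two, the lateral and lower boundaries cancel in Stokes' theorem, so that

$$
\int_{\mathcal F_t}d\mu\,(-2i\tau_2^2\,\partial_{\bar\tau}f)=\int_{-1/2}^{1/2}d\tau_1\,f(\tau_1+it). \tag{2.2}
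$$

Put $I(t)=\int_{-1/2}^{1/2}d\tau_1\,A(\tau_1+it)$. Integrating (2.1), and using $\bar A_6=A_6+X_4\wedge A_2/8\pi\tau_2$ on the boundary, we obtain

$$
I_6(t)=X_4\wedge X_2(t)+dC_5(t), \tag{2.3}
$$

where

$$
X_2(t)=-\frac1{8\pi}\Big[\int_{\mathcal F_t}d\mu\,A_2+\frac{I_2(t)}{t}\Big],\qquad C_5(t)=\int_{\mathcal F_t}d\mu\,\bar K_5 .
$$

It remains to construct $A$ and $K$ so that $I_6(t)$ tends to the field theory anomaly as $t\to\infty$.

## 3. Narain orbifolds and elliptic indices

Let $\Gamma$ be the even unimodular lattice of signature $(22,6)$. A toroidal vacuum is a splitting $\Gamma\otimes\mathbb R=V_L\oplus V_R$. We write momenta as $\lambda=(\ell,s)$, with $\lambda^2=\ell^2-s^2$.

The orbifold group is any finite group $P$ of symmetries acting by lattice isometries and phases [15]. Shifts, discrete Wilson lines and discrete torsion are included in these data. For $N=1$ supersymmetry, $P$ acts on $V_R$ through $SU(3)$ with no invariant vector. Thus $V_R$ is a complex bundle $E$ of rank three. The moduli space $\mathcal M$ is a connected component of the space of $P$-invariant splittings. It contains all Kähler, complex structure and continuous Wilson line moduli that survive the projection.

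The composite connections are the projections of the trivial connection to $V_L$ and $V_R$. In orthonormal frames, a constant $\lambda$ satisfies

$$
\nabla s_a=\ell_iJ_{ia},\qquad \nabla\ell_i=J_{ia}s_a ,
$$

where the one-form $J$ is the coset vielbein and commutes with $P$. Differentiating again gives the curvatures

$$
\Omega_L=-J\wedge J^{T},\qquad \Omega_R=-J^{T}\wedge J . \tag{3.1}
$$

Fix commuting elements $h,g\in P$. Let $V^{u,v}_{L}$ and $V^{u,v}_{R}$ be the complex eigenbundles on which $h=e^{2\pi iu}$ and $g=e^{2\pi iv}$, with $0\le u,v<1$. Moving one factor of $J$ around the trace produces a sign, so that ${\rm tr}\,\Omega_L^k=-{\rm tr}\,\Omega_R^k$ on each eigenbundle for $k\ge1$. In terms of Chern roots, this says that

$$
\prod_{x\in V_L^{u,v}}\phi(x)\prod_{y\in V_R^{u,v}}\phi(y)=1 \tag{3.2}
$$

for every power series with $\phi(0)=1$. This is an identity of differential forms.

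The gauge curvature $F$ takes values in a Cartan subalgebra of the invariant untwisted currents at a generic point of $\mathcal M$. It is normalized so that a state of momentum $\lambda$ has Chern character $e^{\lambda\cdot F}$. For shift embeddings, $F$ is a constant, purely left-moving vector fixed by $P$.

For other embeddings the same can be arranged separately for each commuting pair, which is all we need. Indeed, a finite abelian group of automorphisms of a compact Lie algebra preserves a Cartan subalgebra [16]. One applies this to the centralizer of $F$ in the unprojected gauge algebra, and conjugates the result to the standard Cartan subalgebra.

Let $N_L\oplus N_R$ be the subspace fixed by both $h$ and $g$. The real rank $r$ of $N_R$ is $0$, $2$ or $6$, corresponding to $N=1$, $N=2$ and $N=4$ sectors. Consider the trace of $g$ in the $h$-twisted sector, in the odd spin structure, with the fermion zero modes along $N_R$ and space-time removed. Right-moving bosonic and fermionic oscillators cancel. With chemical potentials $z\in N_L$ and $w\in N_R$, the trace is

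$$
Z_{h,g}(\tau;z,w)=O_{h,g}(\tau)\sum_{\lambda}\kappa_{h,g}(\lambda)\,q^{\ell^2/2}\,\bar q^{\,s^2/2}\,e^{2\pi i(z\cdot\ell-w\cdot s)} . \tag{3.3}
$$

Here $\lambda$ runs over a shifted lattice in $N_L\oplus N_R$, and the coefficients $\kappa_{h,g}$ are bounded and independent of the moduli. The factor $O_{h,g}=O(q^{-1})$ counts left-moving oscillators, including $\eta^{-2}$ from space-time.

Our only condition on the model is the usual one of modular invariance. For $\gamma\tau=(a\tau+b)/j$ with $j=c\tau+d$, it states that $\bar Z=e^{\pi(z^2+w^2)/2\tau_2}Z$ obeys

$$
\bar Z_{h,g}(\gamma\tau;z/j,w/\bar\jmath)=j^{-1}\,\bar\jmath^{\,r/2}\,\bar Z_{h^ag^c,\,h^bg^d}(\tau;z,w). \tag{3.4}
$$

The curvatures enter the left-moving determinants through

$$
W_{h,g}=\prod_{x\in T_{\mathbb C}}f_{0,0}(x)^{1/2}\prod_{u,v}\ \prod_{x\in V_L^{u,v}}f_{u,v}(x)^{1/2}, \tag{3.5}
$$

where the $f_{u,v}$ are the theta function ratios of appendix A.

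They also enter through the zero modes $\chi_a$ of the fermions along $N_R$. The effective moduli vertex of [6] is $J_{ia}\psi^a\partial X^i$. On these zero modes it acts as a chemical potential $\xi_i=J_{ia}\chi_a$ for the left-moving momentum. This leads us to define

$$
\begin{aligned}
U_\lambda&=\tau_2^{r/2}\int d^r\chi\ \exp\Big(-2\pi\tau_2s^2+\ell\cdot\xi-\frac{\xi^2}{8\pi\tau_2}\Big),\\
\Psi_\lambda&=\frac{\tau_2^{r/2+1}}2\int d^r\chi\ (s\cdot\chi)\exp\Big(-2\pi\tau_2s^2+\ell\cdot\xi-\frac{\xi^2}{8\pi\tau_2}\Big),
\end{aligned} \tag{3.6}
$$

with $\int d^r\chi\,\chi_1\cdots\chi_r=(-2)^{r/2}$. These forms have degrees $r$ and $r-1$. For $r=0$ they are $1$ and $0$. Appendix B shows that

$$
dU_\lambda=0,\qquad \tau_2^2\,\partial_{\tau_2}U_\lambda=d\Psi_\lambda . \tag{3.7}
$$

It also shows that, if $s$ vanishes identically on $\mathcal M$, then $\Psi_\lambda=0$ and $U_\lambda$ is the Euler form $e(N_R)$.

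The elliptic genus and its partner are

$$
\begin{pmatrix}A\\K\end{pmatrix}=\frac1{2|P|}\sum_{hg=gh}O_{h,g}W_{h,g}\sum_\lambda\kappa_{h,g}(\lambda)\,q^{\lambda^2/2}\,e^{\lambda\cdot F}\begin{pmatrix}U_\lambda\\ \Psi_\lambda\end{pmatrix}. \tag{3.8}
$$

### 3.1 Field theory anomaly

We first compute $I_6$ from the massless spectrum, treating the composite connections as ordinary gauge connections.

The transformation law of the states follows from free-field quantization. The marginal operators $\partial X^i\bar\partial X^a$ are bilinear in the oscillators and act trivially on the labels of degenerate ground states. Transport on $\mathcal M$ is therefore a Bogoliubov transformation. Its curvature is the symmetrically ordered generator of the rotations (3.1).

Hence the oscillators transform as $V_L$ and $V_R$, and the twisted vacuum carries an ordering constant. For modes $n+u$ with $u\ne0$, this constant is the finite part of

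$$
\sum_{n\ge0}e^{-\epsilon(n+u)}=\frac1\epsilon+\Big(\frac12-u\Big)+O(\epsilon).
$$

The poles cancel between conjugate eigenbundles, and the right-moving constants cancel between bosons and fermions. The left-moving vacuum thus has Chern root

$$
\frac12\sum_{u\ne0}\sum_v\ \sum_{x\in V_L^{u,v}}\Big(\frac12-u\Big)x . \tag{3.9}
$$

On the diagonal moduli these rules reproduce the modular weights $n_i$ of [3]. If $y_i$ are the Chern roots of $E$, a chiral multiplet has a fermion with root $-\sum_i(n_i+\frac12)y_i$. We fix the chirality so that gauginos have root $\frac12\sum_iy_i$.

The anomaly is $\widehat A(T)$ times one half of the graded Chern character of the massless Ramond states. The space-time oscillator counts as $T_{\mathbb C}-2$, which accounts for the gravitino and dilatino. The factor one half avoids counting antiparticles separately. We impose the orbifold projection by summing over commuting pairs.

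Define $\phi_v(x)=\sinh(x/2+i\pi v)/\sinh(i\pi v)$ for $v\neq0$, and $\phi_0(x)=\sinh(x/2)/(x/2)$. Relative to (3.3), the curvatures produce two factors in the $(h,g)$ trace, besides $e^{\lambda\cdot F}$.

First, by the product formula (A.2), the left-movers together with (3.9) and $\widehat A(T)$ give

$$
W_{h,g}\prod_v\prod_{x\in V_L^{0,v}}\phi_v(x)^{1/2}.
$$

The extra product appears because $W_{h,g}$ contains a level-zero factor for $u=0$, while there is no such oscillator.

Second, the right-moving ground states are spinors of the $h$-invariant part of $V_R$. Their graded character is a product of factors $2\sinh(y/2+i\pi v)$. After removing the constants already included in (3.3), it equals

$$
e(N_R)\prod_v\prod_{y\in V_R^{0,v}}\phi_v(y)^{1/2}.
$$

By (3.2), the two products of $\phi_v$'s cancel. The fermions that are massless throughout $\mathcal M$ therefore have the anomaly

$$
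I_6=\Bigg[\frac1{2|P|}\sum_{hg=gh}O_{h,g}W_{h,g}\,e(N_R)\sum_{\lambda:\,s\equiv0}\kappa_{h,g}(\lambda)\,q^{\lambda^2/2}e^{\lambda\cdot F}\Bigg]_{q^0,\ \text{six-form}} . \tag{3.10}
$$

This is exactly the contribution of the momenta with $s\equiv0$ to $I_6(t)$.

Let $\Sigma\subset\mathcal M$ be the locus where $s$ vanishes for some other level-matched momentum. Appendix C shows that, outside $\Sigma$, all remaining terms decay exponentially with $t$. Thus $I_6(t)\to I_6$ on $\mathcal M\setminus\Sigma$.

### 3.2 GS and Wess–Zumino terms

We now verify the two conditions of section 2, with $X_4$ as in (1.1). Condition (b) follows from (3.7), since $\bar\tau$ enters $A$ only through $\tau_2$ in $U_\lambda$.

For condition (a), note that $F\cdot\xi=0$, because the right-moving part of $F$ vanishes identically. Also $q^{\lambda^2/2}e^{-2\pi\tau_2s^2}=q^{\ell^2/2}\bar q^{\,s^2/2}$. Therefore

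$$
\bar A=\frac1{2|P|}\sum_{hg=gh}\bar W_{h,g}\ \tau_2^{r/2}\int d^r\chi\ \bar Z_{h,g}\Big(\tau;\frac{F+\xi}{2\pi i},0\Big),
$$

where $\bar W=We^{[p_1(T)+p_1(V_L)]/8\pi\tau_2}$. By appendix A, $\bar W$ is covariant with weight zero when its Chern roots are divided by $j$.

Apply $\gamma$, and divide $F$ and these roots by $j$. The factor $\tau_2^{r/2}$ gives $(j\bar\jmath)^{-r/2}$, and (3.4) gives $j^{-1}\bar\jmath^{\,r/2}$. The argument $\xi$ becomes $j\xi$, so the Berezin integral gives $j^r$. The product is $j^{r/2-1}$.

A term of order $k$ in $F$ and the roots of $\bar W$ consequently has weight $k+r/2-1$ and degree $2k+r$. Hence $\bar A_6$ has weight two and $A_2$ has weight zero.

For $\bar K$, the insertion $s\cdot\chi$ is a first derivative with respect to $w$ at $w=0$. This supplies a factor $\bar\jmath$. There is one more power of $\tau_2$ and one fewer power of $\xi$, so the product is $j^{r/2-3}$. The weight is now $k+r/2-3$ in degree $2k+r-1$, and $\bar K_5$ has weight zero.

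Equation (2.3) therefore holds on all of $\mathcal M$. By appendix C we may take $t\to\infty$ outside $\Sigma$. This proves (1.1), with

$$
X_2=-\frac1{8\pi}\lim_{t\to\infty}\int_{\mathcal F_t}d\mu\,A_2,\qquad C_5=\lim_{t\to\infty}\int_{\mathcal F_t}d\mu\,\bar K_5 . \tag{3.11}
$$

The form $X_2$ is closed. An orientation-preserving duality of the orbifold only permutes the terms of (3.8), so $X_2$ and $C_5$ are duality invariant.

## 4. Low-energy interpretation

Normalize the NSNS field strength by $dH=X_4$. Equation (1.1) becomes

$$
I_6=d\,(H\wedge X_2+C_5).
$$

If $I_5^{CS}$ is a Chern–Simons form for $I_6$, then $H\wedge X_2+C_5-I_5^{CS}$ is closed, and is locally $d\omega_4$. Since the first two terms are invariant, the variation of $\omega_4$ is minus the descent of $I_6$, up to an exact form. The coupling $2\pi\int\omega_4$ thus cancels all local anomalies. It contains the GS coupling of $B$ to $X_2$ and a Wess–Zumino term for the moduli.

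Modular transformations preserve the subgroup generated by $h$ and $g$. The argument of section 3 therefore applies separately to the pairs with a given $N_R$.

**$N=1$ sectors.** Here $K=0$, and $A_2=a_{-1}q^{-1}+a_0+\dots$ is holomorphic. Applying (2.2) to $(E_2-3/\pi\tau_2)A_2$ gives

$$
I_6^{N=1}=X_4\wedge X_2^{N=1},\qquad X_2^{N=1}=a_{-1}-\frac{a_0}{24}. \tag{4.1}
$$

This two-form is a constant combination of abelian field strengths and first Chern forms.

**$N=2$ sectors.** Here $N_R$ is a complex line $L\subset E$, and $s=s_1+is_2$ is a holomorphic section of it. With $d^c=(\partial-\bar\partial)/4\pi i$, eq. (3.6) gives

$$
\Psi_\lambda=\tau_2^2\,(s_1\nabla s_2-s_2\nabla s_1)\,e^{-2\pi\tau_2|s|^2}=-\tau_2\,d^ce^{-2\pi\tau_2|s|^2}.
$$

The contribution to $C_5$ is thus $-d^c\Delta_L$, where $d^c$ acts on the lattice sum and

$$
\Delta_L=\frac1{2|P|}\int_{\mathcal F}\frac{d\tau_1d\tau_2}{\tau_2}\sum_{N_R=L}\Big[\bar W_{h,g}\,\bar Z_{h,g}\big(\tau;F/2\pi i,0\big)\Big]_4 .
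$$

The infrared divergence is independent of the moduli and drops out under $d^c$. The $F^2$ and $p_1(T)$ components of $\Delta_L$ are the familiar threshold integrals [1, 5]. The other components extend them to all mixed and cubic anomalies.

**$N=4$ sectors.** Let $P_0\subset P$ be the subgroup acting trivially on $V_R$. Let $n$ be the number of massless vector multiplets of the $N=4$ orbifold by $P_0$, at a generic point of $\mathcal M$. Since $e(N_R)=c_3(E)$ already has degree six, (3.10) only counts states. The gravitini, dilatini and gauginos contribute $3-1+n$, as in the composite anomalies of [17]. Hence

$$
I_6^{N=4}=\frac{|P_0|\,(n+2)}{2|P|}\,c_3(E). \tag{4.2}
$$

The coefficient is strictly positive, and these sectors do not contribute to $X_2$. For trivial $P_0$, the anomaly (4.2) is the exterior derivative of

$$
C_5^{N=4}=\frac1{2|P|}\int_{\mathcal F}d\mu\ \eta^{-24}\sum_{\lambda\in\Gamma}q^{\lambda^2/2}\,\Psi_\lambda .
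$$

These results combine into a statement about massless spectra alone. Let $L$ run over the $\nu$ lines of $E$ whose pointwise stabilizer $P_L$ is larger than $P_0$. Write $I_6[Q]$ for the anomaly of the orbifold by a subgroup $Q$, evaluated on $\mathcal M$ with the same $F$. Every commuting pair either has $r=0$, or lies in $P_0$, or lies in exactly one $P_L$ and not in $P_0$. Therefore

$$
|P|\,I_6[P]-\sum_L|P_L|\,I_6[P_L]+(\nu-1)\,|P_0|\,I_6[P_0]=|P|\,X_4\wedge X_2^{N=1}. \tag{4.3}
$$

The terms linear in the composite curvatures and quadratic in $F$ give the known relation between modular anomalies and $N=2$ beta functions [2, 5].

We now check the cubic terms against three spectra with standard embedding, setting $F$ and the space-time curvature to zero. In each case $P_0$ is trivial and $n+2=504$.

**$\mathbb Z_3$ model.** We keep all nine Kähler moduli. Put $c=c_1(E)$ and $\pi_k=\sum_iy_i^k$. The coupling of the hidden $E_8$ gauginos fixes $X_2=-15c$. By (3.2), $p_1(V_L)=-\pi_2$. The prediction is

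$$
I_6=15\,c\,\pi_2+84\,c_3=14c^3-27c\,\pi_2+28\pi_3 , \tag{4.4}
$$

where we used $6c_3=c^3-3c\pi_2+2\pi_3$.

The left-moving oscillators in the massless states form a bundle $E'$. By (3.2), ${\rm ch}\,E'=3+c-\pi_2/2+\pi_3/6+\dots$. Direct counting gives the following table.

| Fermions | Chern character | Six-form |
|---|---|---|
| gauginos, gravitino, dilatino | $(334+3)\,e^{c/2}+e^{-c/2}$ | $7c^3$ |
| untwisted $(\mathbf{27},\mathbf 3)$ | $81\,e^{-c/2}\,{\rm ch}\,E$ | $\frac{81}{16}c^3-\frac{81}4c\pi_2+\frac{27}2\pi_3$ |
| Kähler moduli | $e^{-c/2}\,{\rm ch}\,E\ {\rm ch}\,E'$ | $\frac1{16}c^3+\pi_3$ |
| twisted $(\mathbf{27},\mathbf 1)$ | $729\,e^{c/6}$ | $\frac9{16}c^3$ |
| twisted $(\mathbf 1,\bar{\mathbf 3})$ | $81\,e^{c/6}\,{\rm ch}\,E'$ | $\frac{21}{16}c^3-\frac{27}4c\pi_2+\frac{27}2\pi_3$ |

The last column sums to (4.4).

**$\mathbb Z_7$ model.** There are three moduli, and $y_i\propto dT_i\wedge d\bar T_i/(T_i+\bar T_i)^2$ squares to zero. The prediction is $I_6=36\,y_1y_2y_3$.

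In units of $y_1y_2y_3/8$, a chiral multiplet contributes $-\prod_i(1+2n_i)$. We use the spectrum in table 1 of [6]. The gauginos, gravitino and dilatino give $330$, the untwisted matter gives $84$, and the moduli give $9$.

In the first twisted sector, $7(1+2n_i)=(-5,-3,1)-14m$. The $\mathbf{27}$ has $m=0$, and the eight singlets have

$$
m=(1,0,0),\ (0,1,0),\ (0,0,1),\ (2,0,0),\ (0,2,0),\ (1,0,-1),\ (2,1,0),\ (4,0,0).
$$

The products sum to $405+57+85-195+99+155+855+561+183=2205$. Three sectors with seven fixed points each then give $-21\cdot2205/343=-135$. The total is $288=8\cdot36$, as predicted.

**$\mathbb Z_2\times\mathbb Z_2$ model.** There are three fixed planes and six moduli. The left-moving roots are $\pm x_i$, with $x_i^2=-y_i^2$ and $y_i^3=0$. At $F=0$ we have $X_2^{N=1}=0$, since $W_{h,g}$ is even in the $x_i$.

The gauge and gravity multiplets count as $330$ fermions of root $c/2$. For each $i$ there are $56$ untwisted fermions of root $y_i-c/2$, and two with this root shifted by $\pm x_i$. There are also $448$ twisted fermions of root $-y_i/2$, and $16$ for each shift $\pm x_k$ with $k\neq i$. This gives

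$$
I_6[P]=63\,y_1y_2y_3+\frac{51}2\sum_{i\ne k}y_iy_k^2 .
$$

The same counting for the $T^4/\mathbb Z_2\times T^2$ model, which has $386$ vector multiplets and $116+512$ hypermultiplets, gives

$$
I_6[P_i]=126\,y_1y_2y_3+51\,y_i\sum_{k\ne i}y_k^2 .
$$

With $I_6[1]=252\,y_1y_2y_3$, we find $4I_6[P]-2\sum_iI_6[P_i]+2I_6[1]=0$, in agreement with (4.3).

We can now explain the disagreement found in [6]. The elliptic genus computed there is the $r=0$ part of (3.8). Section 3.1 shows that, as a differential form, it equals the corresponding part of the supergravity counting. The apparent differences in these sectors are proportional to $y_i^2$, which vanishes on the diagonal moduli, as noted in [8].

The true difference is the sector $h=g=1$. It was discarded in [6] because its correlator appeared to involve only internal momenta. However, the term $\xi^2$ in (3.6), which is the self-contraction of $\partial X$, survives at $\lambda=0$ and yields (4.2). The failure of the supergravity anomaly to factorize is therefore real.

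## 5. Geometric structure of the cubic anomaly

Consider a symmetric $\mathbb Z_3$ orbifold with any shift embedding and discrete Wilson lines. Then $\mathcal M=SU(3,3)/S(U(3)\times U(3))$, and

$$
I_6=X_4\wedge X_2+k\,c_3(E),\qquad k>0 .
$$

The last term cannot be shifted by the derivative of an $SU(3,3)$-invariant five-form. No such form exists, because the isotropy group contains an element acting as $-1$ on the tangent space. We now exclude two less restrictive ways of removing it.

First, one might change the moduli term in the Bianchi identity. Suppose that $I_6=(X_4+\beta)\wedge X_2'$ for some four-form $\beta$ on $\mathcal M$. The coefficient of $p_1(T)$ forces $X_2'=X_2$. At $F=0$ this is a multiple of $c_1$, so $c_3=c_1\wedge\beta'$ for some $\beta'$. Averaging over the isotropy group at a point, we may take $\beta'$ invariant.

The invariant forms on $\mathcal M$ form the cohomology ring of the compact dual ${\rm Gr}(3,6)$. This ring is generated by $c_1,c_2,c_3$, with no relation below degree eight. Hence $c_3$ is not divisible by $c_1$, a contradiction.

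Second, one might impose only the discrete duality group and look for counterterms without singularities. We claim that there are no smooth forms $X_2'$ and $C_5'$ on all of $\mathcal M$, invariant under a finite-index subgroup $\Lambda$ of that group, such that $I_6=X_4\wedge X_2'+dC_5'$.

The rotated part of $\Gamma\otimes\mathbb Q$ is a Hermitian space over $\mathbb Q(e^{2\pi i/3})$, of signature $(3,3)$ and determinant $-\delta<0$. Choose distinct primes $p,p'\equiv2 \pmod 3$ that do not occur in the factorization of $\delta$. A norm has even valuation at such primes, so none of $p$, $p'$ and $pp'\delta$ is a norm.

By Landherr's theorem, these Hermitian spaces are classified by their signature and their determinant modulo norms [18]. Our space is therefore isometric to

$$
\langle1,-p\rangle\oplus\langle1,-p'\rangle\oplus\langle1,-pp'\delta\rangle .
$$

Each summand is anisotropic, so its arithmetic groups act on the corresponding disc with compact quotient [18]. Thus $\Lambda$ contains a product of three torsion-free cocompact groups. We obtain a product $Y$ of three compact Riemann surfaces mapping to $\Lambda\backslash\mathcal M$.

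On $Y$, each $y_i$ is a non-zero multiple of the area form of the $i$-th surface. With $F$ and the space-time curvature set to zero,

$$
X_4=-\sum_iy_i^2=0,\qquad \int_YI_6=k\prod_i\int y_i\neq0 .
$$

Stokes' theorem now proves the claim.

The singularities of $C_5$ are therefore unavoidable, and (2.3) identifies their origin. The form $U_\lambda$ is the Thom form associated with the mass term $s\cdot\gamma$ [12]. Thus $I_6(t)$ is the anomaly of all level-matched fermions, with their moduli-dependent masses included through a superconnection as in [19]. It is smooth across $\Sigma$, and (2.3) gives $\int_YI_6(t)=0$. The cubic anomaly on $Y$ is exactly compensated by the states that become massless on $Y\cap\Sigma$. In particular, every such $Y$ must meet $\Sigma$.

## 6. Conclusions

Modular invariance implies the cancellation of all local gauge, gravitational and target-space anomalies in $N=1$ Narain orbifolds, on the full untwisted moduli space. Three kinds of coupling are involved: the GS term, the threshold corrections of the fixed planes, and a Wess–Zumino term from the $N=4$ sector. The last is required even when there are no fixed planes.

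Some questions remain open. We have not studied the periods of the Wess–Zumino term, and hence global anomalies, nor expectation values of twisted fields. We obtained $C_5^{N=4}$ from the elliptic genus and proved that it cancels the anomaly, but we have not compared it with a direct evaluation of the five-scalar string amplitude or constructed its supersymmetric completion.

## A. Chiral determinants

For $(u,v)\neq(0,0)$, define

$$
f_{u,v}(x)=e^{-ux}\,\frac{\theta_1(u\tau+v|\tau)}{\theta_1(u\tau+v+x/2\pi i\,|\tau)},\qquad f_{0,0}(x)=\frac{(x/2\pi i)\,\theta_1'(0|\tau)}{\theta_1(x/2\pi i\,|\tau)} . \tag{A.1}
$$

These are power series in $x$ with constant term one, and their square roots are taken in that sense. They are periodic in $u$ and $v$, and satisfy $f_{-u,-v}(-x)=f_{u,v}(x)$.

With $\zeta=e^{2\pi iv}$, the product formula for $\theta_1$ gives

$$
f_{u,v}(x)=e^{(1/2-u)x}\prod_{n\ge0}\frac{(1-\zeta q^{n+u})(1-\zeta^{-1}q^{n+1-u})}{(1-\zeta q^{n+u}e^{x})(1-\zeta^{-1}q^{n+1-u}e^{-x})} . \tag{A.2}
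$$

For $u\ne0$, this is the normalized character of two conjugate oscillator towers, including the vacuum charge (3.9). For $u=0$, the prefactor and the level-zero term combine into $1/\phi_v(x)$. The same holds for $f_{0,0}$, with $1/\phi_0(x)$.

Let $(u',v')=(au+cv,\,bu+dv)$, so that $u\,\gamma\tau+v=(u'\tau+v')/j$. The modular law of $\theta_1$, together with $u+c(u'\tau+v')=u'j$, gives

$$
f_{u,v}(x/j;\gamma\tau)=e^{icx^2/4\pi j}\,f_{u',v'}(x;\tau).
$$

Since $1/(j^2\,{\rm Im}\,\gamma\tau)=1/\tau_2-2ic/j$, the product $f_{u,v}\,e^{x^2/8\pi\tau_2}$ is covariant with weight zero. The covariance of $\bar W$ follows, because $p_1$ is one half of the sum of $x^2$ over all complex roots.

## B. Fermion zero modes

The $\chi_a$ anticommute with one-forms. By (3.1),

$$
\ell\cdot\xi=\nabla s\cdot\chi,\qquad \xi^2=\Omega_{ab}\chi_a\chi_b ,
$$

where $\Omega$ is the curvature of $N_R$. Put $\rho^2=4\pi\tau_2$. After rescaling $\chi\to\rho\chi$, the form $U_\lambda$ is a constant multiple of $\int d^r\chi\,e^S$, with

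$$
S=-\frac{\rho^2}2s^2+\rho\,\nabla s\cdot\chi-\frac12\Omega_{ab}\chi_a\chi_b .
$$

Consider the odd derivation $Q=\nabla-\rho\,s\cdot\partial/\partial\chi$. Using $\nabla^2s=\Omega s$ and $\nabla\Omega=0$, one finds

$$
\nabla S=-\rho^2s\cdot\nabla s+\rho\,\Omega_{ab}s_b\chi_a=\rho\,s\cdot\frac{\partial S}{\partial\chi} .
$$

Thus $QS=0$. Moreover, $\partial_\rho S=\nabla s\cdot\chi-\rho s^2=Q(s\cdot\chi)$.

Under the Berezin integral, $Q$ becomes $d$. Hence

$$
d\int d^r\chi\,e^S=0,\qquad \partial_\rho\int d^r\chi\,e^S=d\int d^r\chi\,(s\cdot\chi)\,e^S .
$$

Using $\tau_2\partial_{\tau_2}=\frac12\rho\,\partial_\rho$ and undoing the rescaling gives (3.7).

If $s\equiv0$, then $\nabla s=0$ as well. In that case $\Psi_\lambda=0$ and $U_\lambda={\rm Pf}(\Omega/2\pi)=e(N_R)$.

## C. Limits of the modular integrals

For finite $t$, the lattice sums converge uniformly, with all derivatives, on $\mathcal F_t$ times any compact subset of $\mathcal M$. This justifies (2.3).

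For $\tau_2\ge1$, expand $O_{h,g}W_{h,g}=\sum_{m\ge-1}o_mq^m$. In each form degree the series converges for $|q|<1$, so $|o_m|\le C_\epsilon e^{\epsilon m}$ for every $\epsilon>0$.

The sum (3.8) is periodic in $\tau_1$, and integration over $\tau_1$ selects the terms with $m=-\lambda^2/2$. These satisfy

$$
\ell^2\le s^2+2,\qquad m\le s^2/2 .
$$

The number of contributing momenta with $s^2\le R$ therefore grows polynomially in $R$. In particular, $\Sigma$ is a locally finite union of proper submanifolds. Each term is $o_m\,e^{-2\pi\tau_2s^2}$ times a polynomial in $\lambda$ and $\tau_2^{\pm1}$.

On a compact subset of $\mathcal M\setminus\Sigma$, the contributing momenta with $s\not\equiv0$ have $s^2$ bounded below by a positive constant. Their total contribution, together with its derivatives, decays exponentially in $\tau_2$.

The finitely many terms with $s\equiv0$ contribute a constant to the $\tau_1$ average of $A$, and nothing to $K$. Hence $I_6(t)\to I_6$ and $I_2(t)/t\to0$. The limits (3.11) exist and commute with $d$.

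## References

[1] L. Dixon, V. Kaplunovsky and J. Louis, Nucl. Phys. B355 (1991) 649.

[2] J.-P. Derendinger, S. Ferrara, C. Kounnas and F. Zwirner, Nucl. Phys. B372 (1992) 145.

[3] L. Ibáñez and D. Lüst, Nucl. Phys. B382 (1992) 305.

[4] G. L. Cardoso and B. Ovrut, hep-th/9205009.

[5] V. Kaplunovsky and J. Louis, hep-th/9502077.

[6] C. A. Scrucca and M. Serone, hep-th/0012124.

[7] A. Schellekens and N. Warner, Nucl. Phys. B287 (1987) 317; W. Lerche, B. Nilsson, A. Schellekens and N. Warner, Nucl. Phys. B299 (1988) 91.

[8] M. K. Gaillard and J. Leedom, arXiv:1711.01023 and arXiv:1908.10470.

[9] R. Minasian, S. Sasmal and R. Savelli, arXiv:1611.09575; B.-X. Lao and R. Minasian, arXiv:2306.07766.

[10] Y. Tachikawa and M. Yamashita, arXiv:2108.13542.

[11] S. Kudla and J. Millson, Publ. Math. IHÉS 71 (1990) 121; J. Bruinier and J. Funke, Duke Math. J. 125 (2004) 45.

[12] V. Mathai and D. Quillen, Topology 25 (1986) 85.

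[13] L. Garcia, arXiv:1604.03897; R. Branchereau, arXiv:2211.10341.

[14] D. Gaiotto and T. Johnson-Freyd, arXiv:1904.05788; D. Berwick-Evans, arXiv:2010.03663.

[15] K. Narain, M. Sarmadi and C. Vafa, Nucl. Phys. B288 (1987) 551.

[16] A. Borel and G. Mostow, Ann. Math. 61 (1955) 389.

[17] N. Marcus, Phys. Lett. B157 (1985) 383.

[18] W. Landherr, Abh. Math. Sem. Hamburg 11 (1936) 245; A. Borel and Harish-Chandra, Ann. Math. 75 (1962) 485.

[19] C. Córdova, D. Freed, H. T. Lam and N. Seiberg, arXiv:1905.09315; H. Kanno and S. Sugimoto, arXiv:2106.01591.
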